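\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\mo}{^{-1}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\tv}{\underline{\widehat\theta}}
\newcommand{\gv}{\underline{\widehat\gamma}}
\newcommand{\be}{\bar\eta}
\newcommand{\tU}{\widetilde U}
\newcommand{\hU}{\widehat U}
\newcommand{\hJ}{\widehat J}
\newcommand{\Op}{O_\prec}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}

\title{Gaussian variational inference for generalized linear\\
mixed models with arbitrary design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
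\maketitle

\begin{abstract}
We obtain the limiting distribution of Gaussian variational estimators in
Poisson, logistic and related mixed models with general design matrices. The
random effects may be nested, crossed or spatially correlated. Each design has
an effective number of groups $m$, an effective group size $n$ and an amount
of information $k$ about its variance components. When $1+m/n$ is polynomially
smaller than both $n$ and $k$, the global variational and exact maximum
likelihood estimators are asymptotically equivalent. If the information about
the fixed effects also grows polynomially, then Wald and likelihood ratio
inference based on either estimator is valid. In this generality the result is
new even for the exact likelihood. The exponents in the conditions on $m$, $n$
and $k$ are sharp. Variational inference remains valid until $m$ is nearly
$n^2$, whereas the Laplace approximation can fail as soon as $m$ is
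polynomially larger than $n$.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62F12; secondary 62F25, 62J12.

\noindent\emph{Key words and phrases.} Crossed random effects, Laplace
approximation, leverage, maximum likelihood, variational approximation.

\section{Introduction}

Variational approximation is most useful in mixed models whose likelihood is a
high-dimensional integral that does not factorize. Its distribution theory has
dealt mainly with the opposite situation, in which the data form independent
groups and quadrature is feasible. Here we develop a theory for generalized
linear mixed models in which no pattern of any kind is imposed on the design
matrices. The same theory yields the limiting distribution of the exact maximum
likelihood estimator.

Our starting point is the work of Hall, Pham, Wand and Wang \cite{HPWW}, which
builds on \cite{HOW}. They treat Poisson responses with one predictor and a
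random intercept, in $m$ groups of size $n$, and their expansions justify
variational confidence intervals for all parameters when $m=O(n^2)$. We show
that this relation between $m$ and $n$ has a meaning for every design. It
suffices to read $m$ as the trace of the hat matrix of the associated linear
mixed model, and $1/n$ as its largest diagonal entry. Provided that the design
carries enough information about the parameters, variational inference is then
valid whenever $m\le n^{2-\varepsilon}$. The exponent $2$ cannot be increased.

For practice, this supplies one standard error formula for all such designs,
under conditions on quantities that can be computed before the responses are
seen. It also gives a reason to prefer the variational approximation to the
Laplace approximation, which is the usual default in software. We exhibit
designs with $m$ only slightly larger than $n$ in which variational intervals
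have the correct limiting coverage, while the Laplace estimator lies a
diverging number of standard errors from the truth.

Gaussian variational approximation for generalized linear mixed models was
developed in \cite{OW}. General frameworks for variational estimators are given
in \cite{WB,WM}; they rest on independent sampling or on an assumed local
expansion of the variational objective. Xu, Reid and Kong \cite{XRK} prove
asymptotic normality for complete two-way tables, with a composite likelihood
in place of the full one. For the exact likelihood, limit theory with growing
group sizes is available for independent groups \cite{JWB,GML}. With crossed
effects, consistency was an open problem until \cite{J13}, and asymptotic
normality until \cite{J25}. Ogden \cite{O17} relates the validity of an
approximate likelihood to the error in its score. In \cite{O21} she finds a
Laplace error of order $m/n$ in the log-likelihood of nested models, and notes
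that the differing rates of the parameters obstruct the score-based approach.
We know of no earlier central limit theorem, for either estimator, that allows
a general random effects design with unknown variance components.

Our proof never shows that the variational bound is close to the
log-likelihood. It compares their derivatives, using the cancellation that also
underlies the accuracy results of Katsevich and Rigollet \cite{KR}. Two further
difficulties arise because the design is general. The working weights depend on
the random effects, and we deal with this by adding noise until the working
model is homoscedastic. Also, neither objective is concave in the variance
components. We control both objectives far from the truth by evaluating the
dual of the variational problem \cite{Khan} at a point built from the noisier
model. Normality then follows from an idea of Sweeting \cite{Sw}.

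The model and the estimators are defined in Section \ref{sec:model}, and the
main theorem is stated in Section \ref{sec:main}. Section \ref{sec:inf} treats
confidence intervals, the sharpness of our conditions and the Laplace
approximation. Proofs occupy Sections \ref{sec:proof} and \ref{sec:sharp}.

\section{Gaussian variational approximation for general mixed models}
\label{sec:model}

Let $X$ be an $N\times p$ matrix of rank $p\ge0$, with rows $x_i\T$. Let $Z$ be
a matrix with rows $z_1\T,\dots,z_N\T$ and any number of columns. Both are
nonrandom. The model is
\begin{gather}
Y_i\mid u\ \text{ independent with densities }\exp\{y\eta_i-b(\eta_i)\},
\qquad \eta=X\beta+Zu,\label{model}\\
u\sim N(0,G_\gamma),\qquad G_\gamma=G^{(0)}+G[\gamma],\qquad
G[c]=\sum_{l=1}^qc_lG^{(l)}.\label{model2}
\end{gather}
The densities are taken with respect to a fixed measure, and the $G^{(l)}$ are
known symmetric matrices. This form includes random intercepts and slopes with
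unstructured covariance for any number of factors, penalized splines, and
effects with a known kinship or spatial correlation matrix. The parameter
$\theta=(\beta,\gamma)$ ranges over $\Theta=\mathbb R^p\times\Gamma$, and its
true value is $\theta^0=(\beta^0,\gamma^0)$. We write
\[
K=ZZ\T,\qquad K_\gamma=ZG_\gamma Z\T,\qquad K[c]=ZG[c]Z\T .
\]

The log-likelihood is
$\ell(\theta)=\log E_u\exp\sum_i\{Y_i\eta_i-b(\eta_i)\}$, where $E_u$ averages
over $u\sim N(0,G_\gamma)$. Given a normal distribution $N(\mu,\Lambda)$ for
$u$, put $\be=X\beta+Z\mu$ and $\lambda_i=z_i\T\Lambda z_i$. Let
$B_j(x,\lambda)$ be the mean of $b^{(j)}$ under $N(x,\lambda)$. By Jensen's
inequality, $\ell(\theta)$ is at least
\begin{equation}\label{elbo}
\sum_{i=1}^N\{Y_i\be_i-B_0(\be_i,\lambda_i)\}
-\hf\{\mu\T G_\gamma\mo\mu+\tr(G_\gamma\mo\Lambda-I)
-\log\det(G_\gamma\mo\Lambda)\}.
\end{equation}
The function $B_0$ is explicit for Poisson responses, and is at worst a
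univariate integral. Let $\ul(\theta)$ be the maximum of \eqref{elbo} over all
$\mu$ and all positive definite $\Lambda$. The variational and exact estimators
are
\[
\tv\in\arg\max_{\theta\in\Theta}\ul(\theta),\qquad
\widehat\theta\in\arg\max_{\theta\in\Theta}\ell(\theta).
\]
The optimal $(\mu,\Lambda)$ at $\theta$ determines residuals, weights and a
working covariance matrix:
\begin{equation}\label{rw}
r_i=Y_i-B_1(\be_i,\lambda_i),\qquad w_i=B_2(\be_i,\lambda_i),\qquad
W=\diag(w_i),\qquad V=K_\gamma+W\mo .
\end{equation}

\section{Asymptotic normality results}\label{sec:main}

We describe the design through the linear mixed model with unit variances. Let
$h_1,\dots,h_N$ be the diagonal entries of its hat matrix
\[
[X\ Z]\,\bigl\{[X\ Z]\T[X\ Z]+\diag(0_{p\times p},I)\bigr\}\mo[X\ Z]\T .
\]
For a parameter increment $d=(a,c)\in\mathbb R^p\times\mathbb R^q$, define the
information norm by $\|d\|^2=\|a\|^2+\|c\|^2$, where
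\[
\|a\|^2=a\T X\T(I+K)\mo Xa,\qquad \|c\|^2=\tr[\{(I+K)\mo K[c]\}^2].
\]
With $|\cdot|$ denoting the Euclidean norm, put
\begin{equation}\label{mnk}
m=\sum_ih_i,\qquad n=1/\max_ih_i,\qquad k=\min_{|c|=1}\|c\|^2 .
\end{equation}

Consider a sequence of designs with $p$, $q$, $b$, $\Gamma$ and $\theta^0$
fixed. The following conditions involve constants $C,\varepsilon>0$:
\begin{itemize}
\item[(A1)] $b$ is finite on $\mathbb R$, $b''>0$, and $|b^{(j)}|\le Cb''$ for
$j=3,4,5$;
\item[(A2)] $\Gamma$ is compact and convex, $\gamma^0$ is an interior point,
and $C\mo I\preceq G_\gamma\preceq CI$ on $\Gamma$;
\item[(A3)] $n\to\infty$, $N\le n^C$, $\max_i|z_i|\le C$ and
$\max_i|x_i\T\beta^0|=o(\log n)$;
\item[(A4)] $1+m/n\le n^{-\varepsilon}\min(n,k)$;
\item[(A5)] $\max_i(x_i\T a)^2\le n^{-\varepsilon}\|a\|^2$ for all $a$.
\end{itemize}
Condition (A1) holds for Poisson and logistic regression. Condition (A5) asks
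that the fixed part of each linear predictor be estimable at some polynomial
rate in the linear model.

Using \eqref{rw}, define the symmetric matrix $J(\theta)$ by
\begin{equation}\label{J}
d\T J(\theta)d=(Xa+K[c]r)\T V\mo(Xa+K[c]r)-\hf\tr\{(V\mo K[c])^2\},
\end{equation}
and set $\hJ=J(\tv)$. In the next statement, $M^{-1/2}$ is the upper triangular
Cholesky factor of $M\mo$.

\begin{theorem}\label{main}
Under \textup{(A1)--(A4)}, with probability tending to one, both estimators
exist and $\hJ$ is positive definite. For any choice of global maximizers, both
estimators of $\gamma$ are consistent and
\begin{equation}\label{equiv}
(\tv-\widehat\theta)\T\hJ(\tv-\widehat\theta)\to0\quad\text{in probability}.
\end{equation}
Suppose that \textup{(A5)} holds too. Then, for each sequence of nonrandom
$j\times(p+q)$ matrices $L$ of rank $j$,
\begin{gather}
(L\hJ\mo L\T)^{-1/2}L(\tv-\theta^0)\to N(0,I_j),\label{clt}\\
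2\Bigl\{\ul(\tv)-\max_{L\theta=L\theta^0}\ul(\theta)\Bigr\}\to\chi^2_j
\label{wilks}
\end{gather}
in distribution. The same limits hold with $(\ell,\widehat\theta)$ in place of
$(\ul,\tv)$.
\end{theorem}

\begin{remark}
The components of $\theta$ may converge at different rates, and $\hJ$ need not
converge under any normalization. The restricted maximum likelihood estimator
of $\gamma$, which maximizes $\int e^{\ell}\,d\beta$, is asymptotically
equivalent to both estimators; see Section \ref{sec:est}. For independent
groups, its equivalence with maximum likelihood was proved in \cite{GML}.
\end{remark}

Table \ref{tab} evaluates \eqref{mnk} for some designs with an intercept and
one variance for each random term. In the sparse design, $Z\T Z$ has rank
$2g-1$ and all its nonzero eigenvalues are of order $t$. In the others the
leverages are constant and the $K_\gamma$ commute, so the entries can be read
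from the eigenvalues. In the first four rows (A4) implies (A5). In the last row
(A5) fails because of the intercept: \eqref{equiv} holds, and \eqref{clt} holds
if the intercept is known. Balance is used only to simplify these calculations.
Adding covariates changes $m$ by at most $p$ and leaves $k$ unchanged.

\begin{table}[ht]
\centering\small
\caption{Orders of $m$, $n$ and $k$. The sign $\ll$ means smaller by a power
of $N$.}\label{tab}
\begin{tabular}{p{5.5cm}cccp{3.6cm}}
\hline
Design&$m$&$n$&$k$&Condition (A4)\\
\hline
$g$ groups of size $t$&$g$&$t$&$g$&$1\ll g\ll t^2$\\
$g_1$ clusters, each with $g_2\ge2$ groups of size $t$
&$g_1g_2$&$t$&$g_1$&$g_1\gg1$, $g_2\ll t$, $g_1g_2\ll t^2$\\
Complete crossing of $f\ge2$ factors with $g_1\ge\dots\ge g_f$ levels
&$g_1$&$g_2\cdots g_f$&$g_f$&$g_f\gg1$, $g_1\ll(g_2\cdots g_f)g_f$\\
Two factors with $g$ levels, crossed on a $t$-regular expander
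&$g$&$t$&$g$&$g\ll t^2$\\
Stationary field on a periodic grid, eigenvalues $\asymp Nj^{-\alpha}$,
$\alpha>1$&$N^{1/\alpha}$&$N^{1-1/\alpha}$&$N^{1/\alpha}$&$\alpha>3/2$\\
\hline
\end{tabular}
\end{table}

\section{Asymptotically valid inference}\label{sec:inf}

The matrix $\hJ$ is a by-product of the variational fit. It is the observed
information of the linear mixed model with response $\be+W\mo r$ and known
error covariance $W\mo$. If $\Phi$ is the standard normal distribution
function, then by \eqref{clt} the interval
\begin{equation}\label{ci}
\tv_l\pm\Phi\mo(1-\alpha/2)\{(\hJ\mo)_{ll}\}^{1/2}
\end{equation}
covers $\theta^0_l$ with limiting probability $1-\alpha$. This applies to fixed
effects and variance components alike. By \eqref{equiv}, no first-order
precision is lost relative to exact maximum likelihood. By \eqref{wilks},
differences of maximized lower bounds can be referred to the usual $\chi^2$
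tables.

Condition (A4) restricts $m/n$ in two ways, and neither can be relaxed to an
equality of orders. The Laplace approximation needs a stronger condition. Let
$\ell_{\rm L}$ be the first-order Laplace approximation to $\ell$, including
its log-determinant, and let $\widehat\gamma_{\rm L}$ maximize it.

\begin{theorem}\label{sharp}
There are sequences of models with $q=1$, satisfying \textup{(A1)--(A3)} and
\textup{(A5)}, that have the following properties.
\begin{itemize}
\item[(a)] Responses are Poisson, $m\asymp k\asymp n^2$, and
$\hJ^{1/2}(\gv-\gamma^0)\to N(-\sqrt2/32,1)$ in distribution.
\item[(b)] Responses are binary, $m\asymp n^{3/2}$, $k\asymp m/n$, and no
estimator of $\gamma$ is consistent.
\item[(c)] For any given $\kappa\in(0,1)$, responses are Poisson,
$m\asymp n^{1+\kappa}$, condition \textup{(A4)} holds, and
$\hJ^{1/2}|\widehat\gamma_{\rm L}-\gamma^0|\to\infty$ in probability.
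\end{itemize}
\end{theorem}

In (c), the interval \eqref{ci} has the correct limiting coverage, whereas the
same interval centered at the Laplace estimator has limiting coverage zero.

Sharpness here refers to the class of all designs, and particular designs may
permit more. The expansions in \cite{HPWW} reach the endpoint $m\asymp n^2$,
and go beyond it for the slope. The exact estimator for independent groups
needs no upper bound on $m$ \cite{JWB,GML}. Our theorem does not cover bounded
$n$, variance components on the boundary, noncanonical links, unknown
dispersion, nonlinear covariance parameters, or factorization constraints on
$\Lambda$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Sections \ref{sec:form}--\ref{sec:init} supply the estimates needed for a dual
upper bound on both log-likelihoods, derived in Section \ref{sec:dual}. That
bound gives a quadratic expansion near $\theta^0$ and excludes all distant
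maximizers. Condition (A5) is used only in Section \ref{sec:law}.

\subsection{Notation}

Throughout, $C$ is a generic constant. Put
\[
s=(1+m/n)^{1/2},\qquad \tau=s/\min(n,k)^{1/2}.
\]
Then
\begin{equation}\label{sizes}
n^{-1/2}\le\tau\le n^{-\varepsilon/2},\qquad \sum_ih_i^2\le s^2,\qquad
\sum_ih_i^3\le\tau^2,\qquad s|c|\le\tau\|c\|.
\end{equation}
We write $|y|_4$ and $|y|_\infty$ for the usual vector norms, and
$|y|_\pm^2=y\T(I+K)^{\pm1}y$. The $i$th coordinate vector is $\iota_i$. The
operator and Frobenius norms are $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$. The
form $\langle P,P'\rangle=\tr(PK[c]P'K[c])$ is increasing in each of the
positive semidefinite matrices $P$ and $P'$.

An event is \emph{overwhelming} if its complement has probability smaller than
every power of $1/n$. Following \cite{EKY}, we write $A\prec B$ or $A=\Op(B)$
if, for each $\delta>0$, there is an overwhelming event on which
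$|A|\le n^\delta B$ for all values of the free variables. All statements below
are made for large $n$ and on overwhelming events. We use three standard facts.
\begin{itemize}
\item[(F1)] Let $\zeta$ have independent coordinates with mean zero and
variance one, whose moments of each fixed order are uniformly $n^{o(1)}$. For
nonrandom $y$ and $A$, we have $y\T\zeta\prec|y|$ and
$\zeta\T A\zeta-\tr A\prec\|A\|_F$. This follows from Whittle's moment bounds
\cite{Wh} and Markov's inequality.
\item[(F2)] Under a density $e^{-\varphi}$ with
$\nabla^2\varphi\succeq\kappa I$, we have $\var f\le\kappa\mo E|\nabla f|^2$.
If $f$ is $1$-Lipschitz, then $P(|f-Ef|>x)\le2e^{-\kappa x^2/2}$ \cite{BGL}.
\item[(F3)] Marginals of log-concave functions are log-concave \cite{Pr}.
\end{itemize}

Let $M_0=|X\beta^0|_\infty+1+(\log n)^{2/3}$. From now on $\eta$ is the true
linear predictor, and the event $|\eta|_\infty\le M_0$ is overwhelming. Let
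$\omega$ equal $b''$ on $[-M_0,M_0]$, extended continuously by constants. By
(A1), $\log\omega$ is Lipschitz and $2/T\le\omega\le T$, where
$T=e^{CM_0}=n^{o(1)}$. Define
\[
\Omega=\diag\{\omega(\eta_i)\},\qquad U_\gamma=K_\gamma+\Omega\mo,\qquad
\tU_\gamma=K_\gamma+TI\succeq U_\gamma .
\]
At $\gamma=\gamma^0$ we write $K_0$, $U_0$ and $\tU_0$.

Call a positive diagonal matrix $W$ \emph{tame} if $W_{ii}^{\pm1}\prec1$. For
tame $W$ and $\gamma\in\Gamma$, the matrices $V=K_\gamma+W\mo$ and $I+K$
dominate each other up to factors $\Op(1)$. Put
$\Lambda=(G_\gamma\mo+Z\T WZ)\mo$ and $\Sigma=Z\Lambda Z\T$. Direct
multiplication gives
\begin{equation}\label{ids}
\Lambda Z\T=G_\gamma Z\T V\mo W\mo,\qquad V\mo=W-W\Sigma W,\qquad
K_\gamma V\mo=\Sigma W .
\end{equation}
The following bounds will be used repeatedly:
\begin{gather}
|K[c]y|_-\le C|c|\,|Z\T y|\le C|c|\,|y|_+,\label{b1}\\
\|\Sigma\|_{\rm op}\prec1,\qquad
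\Sigma_{ii}+|\Sigma\iota_i|^2+|Z\T V\mo\iota_i|^2\prec h_i,\label{b2}\\
|V\mo Xa|_\infty\prec n^{-1/2}\|a\|,\qquad
|V\mo y|_\infty\prec|y|_\infty+n^{-1/2}|y|.\label{b3}
\end{gather}
The first holds because (A2) implies $\|G[c]\|_{\rm op}\le C|c|$. For the
others, note that
\[
(Xa+Zv)_i^2\le h_i(|Xa+Zv|^2+|v|^2)\qquad\text{for all }a,v.
\]
Taking $a=0$ gives $\Sigma_{ii}\prec h_i$. The rest of \eqref{b2} follows from
$\Sigma\preceq W\mo$ and
$\Sigma=\Sigma W\Sigma+W\mo V\mo K_\gamma V\mo W\mo$. Taking
$v=-G_\gamma Z\T V\mo Xa$ gives $Xa+Zv=W\mo V\mo Xa$, and hence the first part
of \eqref{b3}. The second part follows from \eqref{ids} and \eqref{b2}. We also
have $\tr\{(I+K)\mo K\}\le m$, and so $s^2\le k\le Cm$.

\subsection{Formulae for the variational parameters}\label{sec:form}

Our aim here is \eqref{inv}, which expresses the variational solution in terms
of its residual vector. We regard $\ell$ and $\ul$ as functions of $\gamma$ and
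of an arbitrary offset $o\in\mathbb R^N$ that replaces $X\beta$.

Write a $N(\mu,\Lambda)$ vector as $\mu+\Lambda^{1/2}g$, with $g$ standard
normal. This shows, as in \cite{CB}, that \eqref{elbo} is jointly concave in
$(o,\mu,\Lambda^{1/2})$, and strictly concave in $(\mu,\Lambda^{1/2})$. Hence
$\ul$ is concave in $o$, and by (F3) so is $\ell$. The unique optimum is
characterized by $\mu=G_\gamma Z\T r$ and $\Lambda\mo=G_\gamma\mo+Z\T WZ$; see
\cite{OA}. With $w_i=B_2(\be_i,\lambda_i)$, these equations become
\begin{gather}
B_1(\be_i,\lambda_i)=Y_i-r_i,\qquad \lambda_i=\Sigma_{ii},\label{site}\\
o=\be-K_\gamma r.\label{off}
\end{gather}
By the envelope theorem and \eqref{ids}, the derivative of $\ul$ in the
direction $(\dot o,c)$ is
\begin{equation}\label{env}
\dot{\ul}=r\T\dot o+\hf r\T K[c]r-\hf\tr(V\mo K[c]).
\end{equation}

Now prescribe $\gamma$ and $r$, and suppose that $y=Y-r-b'(\eta)$ satisfies
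$|y|_\infty\le\tau^{1/4}$. For $|x-\eta_i|\le1$ and $\lambda_i\le1$, condition
(A1) gives $B_2(x,\lambda_i)\asymp\omega(\eta_i)$ and $|B_3|+|B_4|\le CB_2$.
Also $\partial_xB_j=B_{j+1}$ and $\partial_\lambda B_j=\hf B_{j+2}$. For each
$\lambda\in[0,n^{-1/2}]^N$, the first equation in \eqref{site} therefore has a
unique solution, with $\be_i-\eta_i\prec|y_i|+\lambda_i$. The resulting weights
are tame, and $\partial w_i/\partial\lambda_i\prec1$.

By \eqref{b2}, the map $\lambda\mapsto(\Sigma_{ii})$ takes this cube into
itself. Its Jacobian is
$-(\Sigma\circ\Sigma)\diag(\partial w_i/\partial\lambda_i)$, where $\circ$
denotes the entrywise product. Bounding row sums gives
\begin{equation}\label{had}
\|\Sigma\circ\Sigma\|_{\rm op}\le\max_i|\Sigma\iota_i|^2\prec n\mo .
\end{equation}
The map is thus a contraction. So \eqref{site} has a solution that is
continuously differentiable in $(r,\gamma)$, and this is the variational
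optimum for the offset \eqref{off}. Taylor expansion gives
\begin{equation}\label{inv}
\be=\eta+\Omega\mo y+\rho,\qquad \rho_i\prec y_i^2+h_i,\qquad
w_i-\omega(\eta_i)\prec|y_i|+h_i .
\end{equation}

\subsection{Approximation to the exact score}\label{sec:score}

Suppose that the variational weights at $(o,\gamma)$ are tame. We show by a
deterministic argument that the derivatives in the direction $(\dot o,c)$
satisfy
\begin{equation}\label{score}
\dot\ell-\dot{\ul}\prec\tau\,(|\dot o+K[c]r|_-+\|c\|).
\end{equation}

In this subsection $u$ is an integration variable. Put
$v=\Lambda^{-1/2}(u-\mu)$, using the symmetric root, and let $A=Z\Lambda^{1/2}$
have rows $A_i\T$. Thus $AA\T=\Sigma$ and $|A_i|^2=\lambda_i\prec h_i$. Set
$t_i=A_i\T v$ and
\[
f_i(t)=b(\be_i+t)-b(\be_i)-(Y_i-r_i)t-\hf w_it^2 .
\]
By the stationarity equations, the conditional law $\pi$ of $v$ given $Y$ has
density proportional to $\exp\{-\hf|v|^2-\sum_if_i(t_i)\}$. Write $f'$ and
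$f''$ for the vectors with entries $f_i'(t_i)$ and $f_i''(t_i)$. Integration by
parts under $\pi$ gives
\begin{equation}\label{ibp}
Ev=-A\T F,\qquad Evv\T-I=A\T MA,
\end{equation}
where $F=Ef'$ and $M=E\{f'(f')\T-\diag f''\}$. The exact derivative is
\[
\dot\ell=E\bigl[\dot o\T\{Y-b'(o+Zu)\}+\hf u\T G_\gamma\mo G[c]G_\gamma\mo u
\bigr]-\hf\tr(G_\gamma\mo G[c]).
\]
Here $Y-b'(o+Zu)=r-WAv-f'$. Substituting \eqref{ibp}, and using \eqref{ids}
and \eqref{env}, we find
\[
\dot\ell-\dot{\ul}=-(\dot o+K[c]r)\T V\mo W\mo F
+\hf\tr(K[c]V\mo W\mo MW\mo V\mo).
\]
It therefore suffices to prove that $|F|+\|M\|_F\prec\tau$.

Write $b_{ji}=b^{(j)}(\be_i)$. Expanding $B_1$ and $B_2$ gives
\begin{equation}\label{fzero}
f_i'(0)=-\hf b_{3i}\lambda_i+O(w_i\lambda_i^{3/2}),\qquad
f_i''(0)=-\hf b_{4i}\lambda_i+O(w_i\lambda_i^{3/2}).
\end{equation}
We first truncate. Multiply each $f_i(t)$ by a fixed smooth function of $t/t_0$
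that equals one for $|t|\le t_0$ and zero for $|t|\ge2t_0$. The truncated
functions satisfy $|f_i''|\le Cw_i(t_0+\lambda_i/t_0)\le w_i/2$ if $t_0$ is a
small enough constant. Their derivatives up to order five are $O(w_i)$.

For $0\le\alpha\le1$, let $\pi_\alpha$ be the law obtained by using $\alpha$
times the truncated $f_i$. Since $A\T WA\preceq I$, fact (F2) applies to
$\pi_\alpha$ with $\kappa=\hf$. Identity \eqref{ibp} holds with $\alpha f$ in
place of $f$. Take expectations under $\pi_\alpha$, put $D=Evv\T-I$, and
suppose for now that $|Ev|\le1$. Then $E|t_i|^j=O(\lambda_i^{j/2})$ for each
$j$. By \eqref{fzero} and Taylor's formula,
\[
Ef_i'=\hf b_{3i}A_i\T DA_i+\Op(\lambda_i^{3/2}),\qquad
Ef_i''=b_{3i}A_i\T Ev+\hf b_{4i}A_i\T DA_i+\Op(\lambda_i^{3/2}).
\]
Now $\sum_i(A_i\T DA_i)^2\le\max_i\lambda_i\,\|AD\|_F^2\prec n\mo\|D\|_F^2$.
Using \eqref{sizes} and \eqref{ibp}, we can bound the three terms on the left
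below, one after another:
\begin{equation}\label{boot}
|Ef'|+|Ev|+|Ef''|\prec\tau+n^{-1/2}\|D\|_F .
\end{equation}

Let $\mathcal C$ be the covariance matrix of $f'$. Taylor's formula gives
$\mathcal C_{ii}\prec\lambda_i^2$ and $E(f_i'')^2\prec\lambda_i$. By (F2), for
every $y$,
\[
y\T\mathcal Cy\le2E|A\T(y\circ f'')|^2\prec\sum_i\lambda_iy_i^2 .
\]
Hence $\|\mathcal C\|_F^2=\tr\mathcal C^2\prec\sum_i\lambda_i\mathcal C_{ii}
\prec\tau^2$. By \eqref{ibp},
$\|D\|_F\prec|Ev|^2+\|\mathcal C\|_F+|Ef''|$. Together with \eqref{boot}, this
shows that $\|D\|_F$ and the left side of \eqref{boot} are both $\Op(\tau)$.
In particular, $|Ev|\le1$ implies $|Ev|\le\hf$. Since $Ev$ is continuous in
$\alpha$ and vanishes at $\alpha=0$, the supposition holds for all $\alpha$.
Thus $|F|+\|M\|_F\prec\tau$ for the truncated law $\pi_1$.

It remains to remove the truncation. Put $t_*=\max_i|t_i|$. By (F2),
$\pi_1(t_*>t_0/2)$ is smaller than every power of $1/n$. In the variable $u$,
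the law $\pi$ satisfies (F2) with $\kappa=1/C$, and $t_*$ is $C$-Lipschitz.
Apply the variance bound to the piecewise linear function of $t_*$ that falls
from one at $t_0/2$ to zero at $t_0$. This gives
\[
\pi(t_*\le t_0/2)\,\pi(t_*>t_0)\le C\pi(t_0/2<t_*\le t_0).
\]
The laws $\pi$ and $\pi_1$ are proportional on $\{t_*\le t_0\}$. So
$\pi(t_*>t_0)$ is also smaller than every power of $1/n$, as is the total
variation distance between $\pi$ and $\pi_1$. Under $\pi$, each $t_i$ has a
bounded median and, by (F2), uniformly sub-Gaussian tails. The fourth moments
of the untruncated $f_i'$ and $f_i''$ are therefore $\Op(1)$. By the
Cauchy--Schwarz inequality, truncation alters each entry of $F$ and $M$ by less
than any power of $1/n$. Since $N\le n^C$, this proves \eqref{score}.

\subsection{Approximations in the working linear model}\label{sec:work}

The results of this subsection are \eqref{w1}--\eqref{w5}. Put $\xi=Zu$ and
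$e=\Omega\mo\{Y-b'(\eta)\}$, so that $X\beta^0+\xi+e$ is the working response
of \cite{BC}. The covariance of $e$ depends on $u$. To remove that dependence,
take an independent standard normal vector $g$ and let
$\tilde e=e+(TI-\Omega\mo)^{1/2}g$. Define
\begin{gather*}
r^*=U_0\mo(\xi+e),\qquad \tilde r=\tU_0\mo(\xi+\tilde e),\qquad
\nu=r^*-\tilde r,\qquad \psi=K_0r^*-\xi,\\
y_1=K[c]\tilde r,\qquad y_2=K[c]\nu,\qquad x^*=Xa+y_1+y_2,\qquad
\Delta_c=\tU_\gamma\mo y_1+U_\gamma\mo y_2,\\
d\T J^*d=(x^*)\T U_0\mo x^*-\hf\langle U_0\mo,U_0\mo\rangle .
\end{gather*}
We claim that, uniformly in $d=(a,c)$ and $\gamma\in\Gamma$,
\begin{gather}
|\psi|_\infty\prec\tau,\qquad|\psi|_4^2\prec s,\qquad|Z\T r^*|\prec m^{1/2},
\label{w1}\\
|\Delta_c|_\infty\prec\tau|c|,\qquad a\T X\T\Delta_c\prec s|c|\,\|a\|,\qquad
|y_1|_-+|y_2|_-\prec\|c\|,\label{w2}\\
y_1\T\tU_\gamma\mo y_1=\langle\tU_\gamma\mo,\tU_0\mo\rangle+\Op(\tau\|c\|^2),
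\qquad y_1\T U_\gamma\mo y_2\prec\tau\|c\|^2,\label{w3}\\
y_2\T U_\gamma\mo y_2=\langle U_\gamma\mo,U_0\mo-\tU_0\mo\rangle
+\Op(\tau\|c\|^2).\label{w4}
\end{gather}
Moreover, let $e^\circ$ be any $N(0,TI)$ vector independent of $u$, and put
$x^\circ=Xa+K[c]\tU_0\mo(\xi+e^\circ)$. Then
\begin{equation}\label{w5}
d\T J^*d=(x^\circ)\T U_0\mo x^\circ+\hf\langle U_0\mo,U_0\mo\rangle
-\langle U_0\mo,\tU_0\mo\rangle+\Op(\tau\|d\|^2).
\end{equation}

It suffices to treat fixed $d$ and $\gamma$. Indeed, the expressions being
estimated are linear or bilinear in $d$, so orthonormal bases and polarization
give uniformity in $d$. Their derivatives in $\gamma$ are bounded by powers of
$n$, so a grid of polynomial size gives uniformity in $\gamma$.

We shall use the following consequence of (F1), \eqref{b1} and \eqref{b2}. Let
$v$ be a nonrandom linear function of a vector $\zeta$ as in (F1), with
covariance at most $n^{o(1)}(I+K)\mo$. Let $V$ have nonrandom tame weights, and
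let $y$ be nonrandom. Then
\begin{equation}\label{lin}
|Z\T v|\prec m^{1/2},\qquad(V\mo K[c]v)_i\prec|c|h_i^{1/2},\qquad
y\T V\mo K[c]v\prec|c|\,|y|_- .
\end{equation}
The matrix that takes $\zeta$ to $V^{-1/2}K[c]v$ has operator norm $\Op(|c|)$
and Frobenius norm $\Op(\|c\|)$. Hence
\begin{equation}\label{quad}
|K[c]v|_-\prec\|c\|,\qquad
v\T K[c]V\mo K[c]v=\langle V\mo,Evv\T\rangle+\Op(|c|\,\|c\|).
\end{equation}
These bounds will also be applied conditionally.

\emph{Gaussian errors.} Suppose first that $e\mid u\sim N(0,\Omega\mo)$. Then
$\tilde e\sim N(0,TI)$ is independent of $u$, and $\tilde r\sim N(0,\tU_0\mo)$.
The vector $\chi=\xi-K_0\tilde r$ is Gaussian and independent of $\tilde r$.
Its covariance is $TI-T^2\tU_0\mo$, which is $\Sigma$ for $W=I/T$. Thus
$\chi_i\prec h_i^{1/2}$.

Put $A=I-\Omega\mo/T\succeq\hf I$ and $B=(\Omega\mo A)^{1/2}$. Regressing $e$
on $\tilde e$ gives $e=T\mo\Omega\mo\tilde e+Bg'$, where $g'$ is standard
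normal and independent of $(u,\tilde e)$. Since $\tilde e=T\tilde r-\chi$, it
follows that
\[
\nu=U_0\mo(A\chi+Bg').
\]
Define $\widehat\Omega$, $\hU_\gamma$, $\widehat A$ and $\widehat B$ by
replacing $\eta$ with $\eta-\chi=X\beta^0+K_0\tilde r$. These are functions of
$\tilde r$, and each differs from the original by a diagonal matrix with
entries $\Op(n^{-1/2})$. Let
$\hat\nu=\hU_0\mo(\widehat A\chi+\widehat Bg')$. With
$D=T\widehat A=\tU_0-\hU_0$, the conditional covariance of $\hU_0\hat\nu$
given $\tilde r$ is $D-D\tU_0\mo D=\hU_0-\hU_0\tU_0\mo\hU_0$. Therefore
\begin{equation}\label{cond}
\hat\nu\mid\tilde r\sim N(0,\hU_0\mo-\tU_0\mo).
\end{equation}
Subtraction gives
\begin{equation}\label{diff}
U_0(\nu-\hat\nu)=(A-\widehat A)\chi+(B-\widehat B)g'
+(\widehat\Omega\mo-\Omega\mo)\hat\nu=D_1\chi+D_2g'.
\end{equation}
Here $D_1$ and $D_2$ are independent of $g'$ and have operator norm
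$\Op(n^{-1/2})$. We have $|D_1\chi|\prec s$, $\|Z\T U_0\mo\|_{\rm op}\prec1$
and $\|Z\T U_0\mo\|_F\prec m^{1/2}$. Consequently
\begin{equation}\label{nu}
|Z\T(\nu-\hat\nu)|\prec s .
\end{equation}

To obtain \eqref{w1}, write $\psi=-\chi+K_0\hat\nu+K_0(\nu-\hat\nu)$. By
\eqref{ids} and \eqref{b2}, the $i$th rows of $K_0U_0\mo$ and $K_0\hU_0\mo$
have length $\Op(h_i^{1/2})$. So the first two terms have $i$th entries
$\Op(h_i^{1/2})$. By \eqref{diff}, the third has Euclidean norm $\Op(s)$ and
maximum norm $\Op(sn^{-1/2})$. This proves the bounds on $\psi$. The last
bounds in \eqref{w1} and \eqref{w2} follow from \eqref{lin}--\eqref{cond} and
\eqref{nu}.

Next put $\hat y=\hU_\gamma\mo K[c]\hat\nu$. By \eqref{lin},
$\hat y_i\prec|c|h_i^{1/2}$. The resolvent identity gives
\[
U_\gamma\mo y_2-\hat y=U_\gamma\mo\{(\widehat\Omega\mo-\Omega\mo)\hat y
+K[c](\nu-\hat\nu)\}.
\]
Hence, by \eqref{b1}--\eqref{b3} and \eqref{nu},
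\[
|U_\gamma\mo y_2-\hat y|_+\prec s|c|,\qquad
|U_\gamma\mo y_2-\hat y|_\infty\prec\tau|c|,\qquad
|y_2-K[c]\hat\nu|_-\prec s|c| .
\]
In \eqref{w2}--\eqref{w4} we may therefore replace $U_\gamma\mo y_2$ by
$\hat y$, and $y_2$ by $K[c]\hat\nu$. Now apply \eqref{lin} and \eqref{quad} to
$\tilde r$, and also to $\hat\nu$ conditionally on $\tilde r$, with $y=Xa$ or
$y=y_1$. This proves \eqref{w2}--\eqref{w4} with hats on the matrices in the
last trace. By monotonicity of $\langle\cdot,\cdot\rangle$, removing the hats
costs $\Op(n^{-1/2}\|c\|^2)$. The same argument gives
$(Xa+y_1)\T U_0\mo y_2\prec\tau\|d\|^2$. Expanding the square in $J^*$ then
yields \eqref{w5} with $e^\circ=\tilde e$.

\emph{The actual errors.} Given $u$, the vectors $r^*$ and $\tilde r$ are
affine functions of $\zeta=(\Omega^{1/2}e,g)$. Their coefficients depend only
on $u$, and are the same for the actual and the Gaussian errors. By (A1), the
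conditional cumulant generating function of $Y_i-b'(\eta_i)$ is at most $CTt^2$
for $|t|\le1$. So (F1) applies to both versions of $\zeta$.

The parts of $r^*$ and $\tilde r$ that are linear in $\zeta$ have conditional
covariance at most $U_0\mo$. By \eqref{lin} and \eqref{quad}, these parts obey
the bounds \eqref{w1} and \eqref{w2} on their own. For $\psi$ we use here that
$(K_0U_0\mo e)_i\prec h_i^{1/2}$. The Gaussian case and the triangle inequality
show that the conditional means obey the same bounds. Hence so do the actual
vectors.

By \eqref{lin}, \eqref{quad} and polarization, each quadratic form in
\eqref{w3} and \eqref{w4} is within $\Op(|c|\,\|c\|)$ of its conditional mean
given $u$. For the two forms in \eqref{w5} the corresponding error is
$\Op(|c|\,\|d\|)$. These means involve only the first two moments of the
errors, so they coincide with those in the Gaussian case. This completes the
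proof of \eqref{w1}--\eqref{w5}.

\subsection{Initial approximations to $r(\theta)$ and $J(\theta)$}
\label{sec:init}

From now on $\theta=\theta^0+d$, so that $\gamma=\gamma^0+c$. Let
$\cD=\{d:\|d\|\le\tau^{-1/8}\}$. On $\cD$ we have $|c|\le\tau^{7/8}$, and hence
$\theta\in\Theta$. We prove that, for $d\in\cD$, the variational optimum is the
solution constructed in Section \ref{sec:form}, and that
\begin{equation}\label{rloc}
|r(\theta)-r^*|_+\prec s+\|d\|,\qquad
|r(\theta)-r^*|_\infty\prec\tau(1+\|d\|).
\end{equation}

Try $r=r^*-\Delta$. Then $Y-r-b'(\eta)=\Omega\psi+\Delta$. By \eqref{inv}, the
offset \eqref{off} equals $X\beta$ precisely when
\begin{equation}\label{fix}
\Delta=U_\gamma\mo(x^*-\rho),\qquad\text{where}\quad
\rho_i=\rho_i(\Delta)\prec\psi_i^2+\Delta_i^2+h_i .
\end{equation}
By \eqref{w2}, $|x^*|_-\prec\|d\|$. By \eqref{b2}, \eqref{b3} and \eqref{w1},
\[
|U_\gamma\mo x^*|_\infty\prec n^{-1/2}(\|a\|+|c|m^{1/2})\prec\tau\|d\| .
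\]
On the compact convex set
$\{|\Delta|\le s\tau^{-1/4},\ |\Delta|_\infty\le\tau^{3/4}\}$, \eqref{w1} gives
$|\rho|\prec s$ and $|\rho|_\infty\prec\tau$. Thus $|U_\gamma\mo\rho|_+\prec s$
and $|U_\gamma\mo\rho|_\infty\prec\tau$. The right side of \eqref{fix} maps the
set continuously into itself, and Brouwer's theorem provides a fixed point.
The same bounds give \eqref{rloc}.

By \eqref{inv}, the weights at $\theta$ differ from $\Omega$ by
$\Op(\tau^{7/8})$. For any $d'=(a',c')$, \eqref{b1} and \eqref{rloc} give
$|K[c']\{r(\theta)-r^*\}|_-\prec\tau^{7/8}\|c'\|$. Therefore
\begin{equation}\label{Jloc}
(d')\T\{J(\theta)-J^*\}d'\prec\tau^{7/8}\|d'\|^2\qquad(d\in\cD).
\end{equation}

\subsection{Dual bounds for $\ul$ and $\ell$}\label{sec:dual}

Let $S=\nabla\ul(\theta^0)$, and define
\begin{gather*}
\cE(P)=\tr(PK[c])-\log\det(I+PK[c])
=\int_0^1(1-t)\tr[\{(P\mo+tK[c])\mo K[c]\}^2]\,dt,\\
Q(\Delta)=\Delta\T x^*-\hf\Delta\T U_\gamma\Delta-\hf\cE(U_0\mo).
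\end{gather*}
Let $\tau\le\tau'\le\tau^{1/3}$. We show that, for every $\theta\in\Theta$ and
every $\Delta$ with $|\Delta|_\infty\le\tau'$,
\begin{align}
\ul(\theta)-\ul(\theta^0)&\le S\T d-Q(\Delta)
+\Op\{\tau'(|\Delta|_++\|c\|)^2\},\label{dual1}\\
\ell(\theta)-\ell(\theta^0)&\le S\T d-Q(\Delta)
+\Op\{\tau'(|\Delta|_++\|c\|)^2+\tau(|\Delta|_++\|d\|)\}.\label{dual2}
\end{align}
Both are equalities when $d\in\cD$ and $\Delta=r(\theta^0)-r(\theta)$.

For $0\le t\le1$, apply Section \ref{sec:form} with $r_t=r(\theta^0)-t\Delta$
and $\gamma_t=\gamma^0+tc$. Denote the resulting quantities by $\be_t$, $W_t$,
$K_t$, $V_t$ and $o_t$. Thus $o_0=X\beta^0$, and $W_t-\Omega$ has entries
$\Op(\tau')$. Put
\[
\Psi(t)=\ul(o_t,\gamma_t)+r_t\T(X\beta-o_t).
\]
Concavity in the offset and \eqref{env} give $\ul(\theta)\le\Psi(1)$. Equality
holds if $o_1=X\beta$, which is so for $\Delta=r(\theta^0)-r(\theta)$ with
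$d\in\cD$. By \eqref{off} and \eqref{env},
\begin{gather*}
X\beta-o_t=Xa+tK[c]r_0-tK_t\Delta-(\be_t-\be_0),\\
\Psi'(t)=\hf r_t\T K[c]r_t-\hf\tr(V_t\mo K[c])-\Delta\T(X\beta-o_t).
\end{gather*}
Integrating, and using $\Psi(0)=\ul(\theta^0)+r_0\T Xa$, we obtain the identity
\begin{align}
\Psi(1)-\ul(\theta^0)={}&S\T d-\Delta\T(Xa+K[c]r_0)+\hf\Delta\T K_\gamma\Delta
\notag\\
&+\int_0^1\bigl[\Delta\T(\be_t-\be_0)-\hf\tr\{(V_t\mo-V_0\mo)K[c]\}\bigr]\,dt .
\label{psi}
\end{align}
By \eqref{rloc}, $|Xa+K[c]r_0-x^*|_-\prec s|c|\le\tau\|c\|$.

To evaluate the integral, let $v$ be the diagonal of
$W_t\mo V_t\mo K[c]V_t\mo W_t\mo$. By \eqref{b2}, $v_i\prec|c|h_i$, and so
$|v|\prec\tau\|c\|$. Differentiating \eqref{site} in $t$ gives
\[
W_t\dot\be+\hf B_3\circ\dot\lambda=\Delta,\qquad
\dot w=B_3\circ\dot\be+\hf B_4\circ\dot\lambda,\qquad
\dot\lambda=v-(\Sigma\circ\Sigma)\dot w .
\]
In view of \eqref{had}, $|\dot\lambda|\prec\tau\|c\|+n\mo|\Delta|$. It follows
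that
\[
|\dot w|\prec|\Delta|+\|c\|,\qquad
|\dot\be-\Omega\mo\Delta|\prec\tau'(|\Delta|+\|c\|).
\]
Moreover,
\[
\frac{d}{dt}\tr(V_t\mo K[c])=-\langle V_t\mo,V_t\mo\rangle+v\T\dot w
=-\langle U_{\gamma_t}\mo,U_{\gamma_t}\mo\rangle
+\Op\{\tau'(|\Delta|+\|c\|)^2\}.
\]
Up to the error in \eqref{dual1}, the integral in \eqref{psi} therefore equals
$\hf\Delta\T\Omega\mo\Delta+\hf\cE(U_0\mo)$. This proves \eqref{dual1}. The
same estimates give
\begin{equation}\label{resid}
|X\beta-o_1-(x^*-U_\gamma\Delta)|_-\prec\tau'(|\Delta|+\|c\|).
\end{equation}

For the exact likelihood, concavity gives
$\ell(\theta)\le\ell(o_1,\gamma)+\nabla_o\ell(o_1,\gamma)\T(X\beta-o_1)$, again
with equality if $o_1=X\beta$. By \eqref{score} and \eqref{resid}, replacing
the gradient by $r_1$ costs $\Op\{\tau(|\Delta|_++\|d\|)\}$. Along the path we
have $\dot o+K[c]r_t=\dot\be+K_t\Delta$. Integrating \eqref{score} shows that
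$\ell-\ul$ changes by $\Op\{\tau(|\Delta|_++\|c\|)\}$ between $t=0$ and $t=1$.
This proves \eqref{dual2}.

\subsection{Local and global approximations to $\ul$ and $\ell$}

Let $\ell^\dagger$ stand for either $\ul$ or $\ell$. We derive
\begin{align}
\ell^\dagger(\theta)-\ell^\dagger(\theta^0)&=S\T d-\hf d\T J^*d+\Op(\tau^{1/2})
&&(d\in\cD),\label{local}\\
\ell^\dagger(\theta)-\ell^\dagger(\theta^0)&\le S\T d
-T^{-3}\|d\|\min(\|d\|,\tau^{-1/2})+\Op(\tau\|d\|)
&&(\theta\in\Theta).\label{global}
\end{align}

For \eqref{local}, take $\Delta=r(\theta^0)-r(\theta)$ and $\tau'=\tau^{3/4}$,
as \eqref{rloc} permits. Since $o_1=X\beta$, \eqref{resid} gives
$|\Delta-U_\gamma\mo x^*|_+\prec\tau^{3/4}\|d\|$. The matrices $U_{\gamma_t}$
and $U_0$ agree up to factors $1+O(\tau^{7/8})$. Hence
$Q(\Delta)=\hf d\T J^*d+\Op(\tau^{3/4}\|d\|^2)$, and \eqref{local} follows from
the equality cases of \eqref{dual1} and \eqref{dual2}.

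For distant $\theta$, we have no bound on the coordinates of the maximizer
$U_\gamma\mo x^*$ of $Q$. We use instead
\[
\Delta=\alpha\tU_\gamma\mo Xa+\Delta_c,\qquad
\alpha=\min(1,s\tau^{-1/2}/\|a\|),
\]
and put $D^2=\alpha\|a\|^2+\|c\|^2$. Since $|c|\le C$, \eqref{b3} and
\eqref{w2} give $|\Delta|_\infty\prec\tau^{1/2}$ and $|\Delta|_+\prec D$. So we
may take $\tau'=\tau^{1/3}$. Expanding $Q$, and using
$\tU_\gamma\mo U_\gamma\tU_\gamma\mo\preceq\tU_\gamma\mo$, we get
\begin{align*}
Q(\Delta)\ge{}&(\alpha-\hf\alpha^2)\,a\T X\T\tU_\gamma\mo Xa
+a\T X\T\Delta_c+y_1\T U_\gamma\mo y_2\\
&+\hf\{y_1\T\tU_\gamma\mo y_1+y_2\T U_\gamma\mo y_2-\cE(U_0\mo)\}.
\end{align*}
The first term is at least $\alpha\|a\|^2/(CT)$. The second is
$\Op(s|c|\,\|a\|)=\Op(\tau^{1/2}D^2)$. To see this, use $s|c|\le\tau\|c\|$ when
$\alpha=1$, and $s\|a\|=\tau^{1/2}\alpha\|a\|^2$ when $\alpha<1$. The third is
$\Op(\tau D^2)$. By \eqref{w3} and \eqref{w4}, the expression in braces is
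\begin{equation}\label{brace}
\langle\tU_\gamma\mo,\tU_0\mo\rangle+\langle U_\gamma\mo,U_0\mo-\tU_0\mo\rangle
-\cE(U_0\mo)+\Op(\tau D^2).
\end{equation}

Let $P$ move linearly from $\tU_0\mo$ to $U_0\mo$. The derivative of $\cE(P)$
is $\langle(P\mo+K[c])\mo,U_0\mo-\tU_0\mo\rangle$, and
$P\mo+K[c]\succeq U_\gamma$ throughout. Thus
\[
\cE(U_0\mo)-\cE(\tU_0\mo)\le\langle U_\gamma\mo,U_0\mo-\tU_0\mo\rangle .
\]
Also $\langle\tU_\gamma\mo,\tU_0\mo\rangle
=\tr\{(\tU_0\mo-\tU_\gamma\mo)K[c]\}
=\int_0^1\langle\tU_{\gamma_t}\mo,\tU_{\gamma_t}\mo\rangle\,dt$. The main part
of \eqref{brace} is therefore at least
\[
\langle\tU_\gamma\mo,\tU_0\mo\rangle-\cE(\tU_0\mo)
=\int_0^1t\,\langle\tU_{\gamma_t}\mo,\tU_{\gamma_t}\mo\rangle\,dt
\ge\frac{\|c\|^2}{CT^2}.
\]
Hence $Q(\Delta)\ge D^2/(CT^2)$, which dominates the error $\Op(\tau^{1/3}D^2)$
in \eqref{dual1} and \eqref{dual2}. Since
$D^2\ge\hf\|d\|\min(\|d\|,\tau^{-1/2})$ and $T\to\infty$, we obtain
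\eqref{global}.

\subsection{Final approximations to the estimators}\label{sec:est}

Change coordinates so that $\|\cdot\|$ is the Euclidean norm. Comparing
\eqref{local} with \eqref{global} on the unit sphere shows that
$J^*\succeq T^{-3}I$. By \eqref{w2}, $\|J^*\|_{\rm op}\prec1$. A likelihood
ratio has mean one, so for each fixed $d$ the event
$\ell(\theta)-\ell(\theta^0)\le(\log n)^2$ is overwhelming. Applying
\eqref{local} at the signed coordinate vectors gives $|S|\prec1$.

For each $\delta>0$, the right side of \eqref{global} is now negative when
$\|d\|\ge n^\delta$. So both maxima are attained, and every maximizer has
$\|d\|\prec1$. By \eqref{local},
\begin{equation}\label{final}
\tv-\theta^0=(J^*)\mo S+\Op(\tau^{1/4}),\qquad
\widehat\theta-\theta^0=(J^*)\mo S+\Op(\tau^{1/4}).
\end{equation}
Together with \eqref{Jloc}, this proves \eqref{equiv} and shows that $\hJ$ is
positive definite. In the original coordinates, both estimators of $\gamma$
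have error $\Op(k^{-1/2})$.

The same argument applies under the constraint $Ld=0$. Maximizing the quadratic
with and without that constraint shows that the statistic in \eqref{wilks}, for
either likelihood, differs by $o_p(1)$ from the squared length of the vector in
\eqref{clt}.

We can also justify the remark on restricted likelihood. By \eqref{local} and
\eqref{global}, uniformly in $\gamma\in\Gamma$,
\[
\int e^{\ell(\theta)-\ell(\theta^0)}\,da=\{1+\Op(\tau^{1/2})\}
\int e^{S\T d-d\T J^*d/2}\,da+O\{\exp(-\tau^{-1/5})\}.
\]
The integral on the right is a Gaussian function of $c$, centered at the
$\gamma$-component of $(J^*)\mo S$, and the reciprocal of its maximum is
$\Op(1)$. So the restricted estimator satisfies that component of
\eqref{final}.

\subsection{The limiting distribution}\label{sec:law}

Let $R(J)$ be the upper triangular Cholesky factor, with $R(J)\T R(J)=J$. We
prove that
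\begin{equation}\label{white}
R(\hJ)(\tv-\theta^0)\to N(0,I_{p+q})
\end{equation}
for any nonrandom choice of the orthonormal coordinates. This implies
\eqref{clt}. Indeed, the coordinates can be chosen so that $L=[0\ L_2]$, with
$L_2$ upper triangular and having positive diagonal. The vector in \eqref{clt}
then consists of the last $j$ entries of \eqref{white}. As in \cite{Sw}, the
main step is to show that local changes of $\theta^0$ hardly affect the law of
the information.

Fix a small $\delta>0$, and let $\|d\|\le n^\delta$. By (A4) and (A5),
$|Xa|_\infty+|c|\le2n^{\delta-\varepsilon/2}$. All the preceding results
therefore hold uniformly when $\theta=\theta^0+d$ is the true value, with the
same $T$ and $\omega$. Write $J^*_\theta$ for the corresponding matrix.

Couple these models by setting $u=G_\gamma^{1/2}g_1$ and $e^\circ=T^{1/2}g_2$,
with common independent standard normal vectors $g_1$ and $g_2$. By (A2),
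$\|G_\gamma^{1/2}-G_{\gamma^0}^{1/2}\|_{\rm op}\le C|c|$. So passing from
$\theta^0$ to $\theta$ changes $\eta$ by $\Op(n^{\delta-\varepsilon/2})$ in
maximum norm. The matrices $U_0$ and $\tU_0$ change by relative amounts of the
same order. The vector $\tU_0\mo(\xi+e^\circ)$ changes by a centered Gaussian
vector with covariance at most $C|c|^2(I+K)\mo$. By \eqref{w5} and
\eqref{quad},
\begin{equation}\label{anc}
J^*_\theta-J^*_{\theta^0}=\Op(n^{\delta-\varepsilon/2}).
\end{equation}

The matrix $J^*$ depends on $u$, so we replace it by a function of the data.
Fit a quadratic polynomial to $d\mapsto\ell(\theta^0+d)$ by least squares over
the ball $\hf\cD$. Let $\bar S\T d-\hf d\T\bar Jd$ be its nonconstant part. Let
$\mathcal A$ be the event that the fit has uniform error at most $\tau^{1/3}$
and that $n^{-\delta}I\preceq\bar J\preceq n^\delta I$. Least squares
projection onto quadratics is bounded in the uniform norm, with a constant that
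does not depend on the radius of the ball. So \eqref{local}, applied with true
value $\theta$, shows that $\mathcal A$ is overwhelming under $P_\theta$ and
that $\bar J=J^*_\theta+\Op(\tau^{1/2})$.

Let $\phi\ge0$ be smooth with compact support, and put
$\phi_d=1_{\mathcal A}\det\{R(\bar J)\}\,\phi\{R(\bar J)d\}$. This vanishes
when $\|d\|>n^\delta$. On $\mathcal A$ it is a function of $\bar J$ whose size
and Lipschitz constant are $O(n^{C\delta})$. By \eqref{anc},
\[
E_{\theta^0}\int\phi_d\,e^{\ell(\theta^0+d)-\ell(\theta^0)}\,\mathrm dd
=\int E_{\theta^0+d}\,\phi_d\,\mathrm dd
=\int E_{\theta^0}\phi_d\,\mathrm dd+O(n^{C\delta-\varepsilon/2}).
\]
For small enough $\delta$ the right side tends to $\int\phi$. On the left,
substitute $t=R(\bar J)d$ and put $\Xi=\{R(\bar J)\T\}\mo\bar S$. The
definition of $\mathcal A$ gives
\begin{equation}\label{mgf}
\int\phi(t)e^{-|t|^2/2}E_{\theta^0}\bigl(1_{\mathcal A}e^{t\T\Xi}\bigr)\,dt
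\to\int\phi(t)\,dt .
\end{equation}
Taking $\phi\ge1$ on a large ball shows that every exponential moment of
$1_{\mathcal A}\Xi$ is bounded. Hence $\Xi$ is tight, and we may pass to the
limit in \eqref{mgf} along any weakly convergent subsequence. Since $\phi$ is
arbitrary, each limit has moment generating function $e^{|t|^2/2}$. Thus
$\Xi\to N(0,I_{p+q})$.

Under $P_{\theta^0}$ we have $\bar S=S+\Op(\tau^{1/2})$, and both $\bar J$ and
$\hJ$ equal $J^*+\Op(\tau^{1/2})$. By \eqref{final}, the left side of
\eqref{white} is $\Xi+o_p(1)$, and the same is true for $\widehat\theta$. This
completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

In all three examples $\Gamma=[\hf,2]$, and $t$ is an integer tending to
infinity. In (a) and (c) we take $p=0$ and $\gamma^0=1$.

\subsection{Bias when $m\asymp n^2$}

Take $t^2$ groups of $t$ Poisson responses, with $\eta_{ij}=\sigma u_i$,
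$\sigma=t^{-1/2}$ and independent $u_i\sim N(0,\gamma)$. Then $K$ is a
projection, and $m=t^2/2$, $n=2t$ and $k=t^2/4$. Put
$x=\hf\sigma\sum_j(Y_{ij}-1)$ for the $i$th group, so that $x\prec1$. The
optimal $\Lambda$ is diagonal. The mean $\mu$ and variance $v$ of $u_i$ under
the variational law solve
\[
\mu/\gamma=2x-\sigma\mo(e^{\sigma\mu+\sigma^2v/2}-1),\qquad
1/v=1/\gamma+e^{\sigma\mu+\sigma^2v/2},
\]
and the group contributes $(\mu^2+v-\gamma)/(2\gamma^2)$ to $\ul'(\gamma)$.

By the implicit function theorem, $(\sigma\mu,v)$ is analytic in
$(\sigma x,\sigma^2,\gamma)$ near $\{(0,0)\}\times\Gamma$. Its leading terms
give $v=\gamma/(1+\gamma)$ and $\mu=2vx$. The average of $x^2$ over the groups
tends to $\hf$. Hence $t^{-2}\ul'(\gamma)$ converges in probability to
$(1-\gamma)/\{2(1+\gamma)^2\}$, uniformly and together with its derivative. It
follows that $\gv\to1$, that $t^{-2}\hJ\to\frac18$, and that
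\[
\hJ^{1/2}(\gv-1)=\{\sqrt8+o_p(1)\}\,\ul'(1)/t .
\]

At $\gamma=1$, expansion of the two equations gives, up to $\Op(\sigma^3)$,
\begin{gather*}
\mu=x-\sigma(\tfrac14x^2+\tfrac18)+\tfrac1{24}\sigma^2x^3,\qquad
v=\hf-\tfrac14\sigma x+\sigma^2(\tfrac1{16}x^2-\tfrac1{32}),\\
\mu^2+v-1=x^2-\hf-\hf\sigma(x^3+x)
+\sigma^2(\tfrac7{48}x^4+\tfrac18x^2-\tfrac1{64}).
\end{gather*}
The Poisson--lognormal moments are
\[
Ex=\tfrac14\sigma+O(\sigma^2),\quad
Ex^2=\hf+\tfrac9{16}\sigma^2+O(\sigma^3),\quad
Ex^3=\tfrac54\sigma+O(\sigma^2),\quad Ex^4=\tfrac34+O(\sigma).
\]
The polynomial for $\mu^2+v-1$ therefore has mean $-\sigma^2/32+O(\sigma^3)$,
variance $\hf+o(1)$ and bounded fourth moment. The remainders sum to $o_p(t)$.
By Lyapunov's theorem, $\ul'(1)/t\to N(-\frac1{64},\frac18)$. This proves (a).

\subsection{Nonidentifiability when $k\asymp m/n$}

Take logistic responses with $N=\lceil t^{5/2}\rceil$, $X=\mathbf 1$,
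$Z=t^{-1/2}I$ and $G_\gamma=\gamma I$. Then $n\asymp t$, $m\asymp t^{3/2}$ and
$k=N/(t+1)^2\asymp m/n$. Condition (A5) holds because $\|a\|^2\asymp Na^2$.
When $\beta^0=0$, the $Y_i$ are independent fair coin tosses for every value of
$\gamma$. This proves (b).

\subsection{Failure of the Laplace approximation}

Take $g_1=\lceil t^{3\kappa/2}\rceil$ clusters, each containing
$g_2=\lceil t^{1-\kappa/2}\rceil$ groups of $t$ Poisson responses. Let
\[
\eta_{ijl}=t^{-1/2}u_{ij}+(g_2t)^{-1/2}u_i,\qquad
u_{ij}\sim N(0,1),\qquad u_i\sim N(0,\gamma),
\]
with all effects independent. Then $K_\gamma=\Pi_1+\gamma\Pi_2$, where $\Pi_1$
and $\Pi_2$ average within groups and within clusters. Thus $n\asymp t$,
$m\asymp t^{1+\kappa}$, $k\asymp t^{3\kappa/2}$ and $s^2\asymp t^\kappa$.
Condition (A4) holds.

The variational solution satisfies $\be=K_\gamma r$, where $r=Y-w$ and
$w=e^{\be+\lambda/2}$. The conditional mode satisfies the same equations
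without the term $\lambda/2$. Denote its quantities by a subscript L, and let
$\lambda_{\rm L}$ be the diagonal of $\Sigma$ at the weights $w_{\rm L}$. We
can write the variational equation as
\[
\be=(I+K_\gamma)\mo K_\gamma\{Y-\mathbf1-(e^{\be+\lambda/2}-\mathbf1-\be)\}.
\]
The matrix here is a bounded linear combination of $\Pi_1$ and $\Pi_2$, with
constant diagonal $h\asymp1/t$. Also $|\Pi_1(Y-\mathbf1)|_\infty\prec t^{-1/2}$.
Apply Brouwer's theorem to this equation and $\lambda_i=\Sigma_{ii}$, on the
set where $|\be|_\infty\le t^{-1/3}$ and $0\le\lambda_i\le C/t$. Argue in the
same way for the mode. This shows that all entries of $w$, $w_{\rm L}$,
$\lambda/h$ and $\lambda_{\rm L}/h$ are $1+\Op(t^{-1/2})$.

The function $\ell_{\rm L}$ is the maximized penalized log-likelihood minus
$\hf\log\det(I+K_\gamma W_{\rm L})$. Since
$dw_{\rm L}/d\gamma=V_{\rm L}\mo\Pi_2r_{\rm L}$, its derivative is
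\[
\ell_{\rm L}'=\hf r_{\rm L}\T\Pi_2r_{\rm L}-\hf\tr(V_{\rm L}\mo\Pi_2)
+\Delta_{\rm L}\T\Pi_2r_{\rm L},\qquad
\Delta_{\rm L}=-\hf V_{\rm L}\mo\lambda_{\rm L}.
\]
Put $\Delta=r-r_{\rm L}=w_{\rm L}-w$. The mean value theorem gives
$\Delta=-\hf(K_\gamma+\bar W\mo)\mo\lambda$, where the diagonal matrix $\bar W$
lies between $W$ and $W_{\rm L}$. Both $\Delta$ and $\Delta_{\rm L}$ are
therefore within Euclidean distance $\Op(t^{-1/2}s)$ of
$-h\mathbf1/(4+2\gamma)$. That vector is fixed by $\Pi_2$ and has length of
order $s$. By \eqref{env},
\[
\ul'-\ell_{\rm L}'=\hf|\Pi_2\Delta|^2+(\Delta-\Delta_{\rm L})\T\Pi_2r_{\rm L}
-\hf\tr\{(V\mo-V_{\rm L}\mo)\Pi_2\}.
\]

Restrict attention to $\gamma-1\in\cD$. The first term is of order $s^2$. By
\eqref{w2} and \eqref{rloc}, $|\Pi_2r_{\rm L}|\prec k^{1/2}$, so the second
term is $\Op\{s(k/t)^{1/2}\}$. The trace equals
\[
-\sum_i\Delta_i(w_iw_{{\rm L},i})\mo(V_{\rm L}\mo\Pi_2V\mo)_{ii}.
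\]
These diagonal entries are $\Op(1/t)$ by \eqref{b2}, and their absolute values
sum to $O(k)$. So the third term is also $\Op\{s(k/t)^{1/2}\}$. Since $k/t$ is
polynomially smaller than $s^2$, we conclude that $\ul'-\ell_{\rm L}'\ge s^2/C$
throughout this neighborhood.

Choose $\delta\in(0,\kappa/4)$ so small that $2t^\delta\le\tau^{-1/8}$. If
$k^{1/2}|\gamma-1|\le t^\delta$, then \eqref{local} gives
\[
\ell_{\rm L}(\gamma-k^{-1/2})-\ell_{\rm L}(\gamma)
\ge C\mo s^2k^{-1/2}+\Op(t^\delta)>0,
\]
because $s^2k^{-1/2}\asymp t^{\kappa/4}$. No such $\gamma$ maximizes
$\ell_{\rm L}$. Since $k/\hJ\prec1$ by Section \ref{sec:est}, this proves (c).

\end{document}
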